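\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm,geometry,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{setting}[lemma]{Setting}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\nn}[1]{\left\|#1\right\|_{\beta}}

\title{The curse of dimensionality for semilinear\\ evolution equations of arbitrary order:\\ a dichotomy and the exact complexity exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
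\maketitle

\begin{abstract}
Multilevel Picard approximations solve semilinear heat equations at a cost that is polynomial in the dimension $d$ and in the reciprocal of the accuracy $\eps$. Their analysis rests on the Feynman--Kac formula, which is not available for equations of higher order, for equations with complex or matrix-valued diffusion coefficients, or for dispersive equations. We determine the complexity of such equations, in the mean-square sense and with periodic boundary conditions, when the leading operator is $A(-\Delta)^m$ and the lower-order terms are Lipschitz nonlinearities. Let $\theta$ be the largest absolute argument of an eigenvalue of the matrix $A$. If $\theta<\pi/2$, then a multilevel Picard scheme with signed weights has cost $O(d\,\eps^{-\gamma-\delta})$ for every $\delta>0$, where $\gamma=\max\{2,2m/(1-2\theta/\pi)\}$. No randomized algorithm has a smaller exponent, even for smooth data and with an arbitrary polynomial factor in $d$. If $\theta=\pi/2$, as for the Schr\"odinger equation, then every randomized algorithm needs exponentially many function values, and the same holds for the wave equation. We also show that the positive result fails for values at a prescribed point whenever $\gamma>2$, and that it fails without isotropy.
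\end{abstract}

\tableofcontents

\section{Introduction and main results}

Which high-dimensional partial differential equations (PDEs) can be solved with a computational effort that is polynomial in the dimension $d$ and in the reciprocal of the accuracy $\eps$? Hutzenthaler, Jentzen, Kruse, Nguyen \& von Wurstemberger~\cite{HJKNW} proved that semilinear heat equations with Lipschitz nonlinearities can, using a variant of the multilevel Picard (MLP) method of E et al.~\cite{EHJK}. Their result has since been extended in many directions. In these extensions the linear part of the equation generates a Markov process, and the algorithm samples that process.

Many standard evolution equations have no such process. The Cahn--Hilliard, Swift--Hohenberg, and complex Ginzburg--Landau equations and reaction--diffusion systems with cross-diffusion are parabolic, but their fundamental solutions are not probability densities and they have no maximum principle. Schr\"odinger and wave equations are not even parabolic. The existing theory does not say whether the curse of dimensionality is overcome because of positivity, because of parabolic smoothing, or because of well-posedness alone.

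We answer this question for the systems
\begin{equation}\label{eq:pde}
\partial_t u+A(-\Delta)^m u=\sum_{j=1}^J(-\Delta)^{b_j}\big[f_j(t,x,u)\big],\qquad u(0,\cdot)=g,
\end{equation}
on the tori $\T^d_\ell=(\R/\ell\Z)^d$. They are free of the curse of dimensionality exactly when they are parabolic. In the parabolic case we also find the exact exponent of $1/\eps$.

Throughout, $|\cdot|$ denotes Euclidean norms and the induced operator norms. Every torus carries the uniform probability measure, and $\|\cdot\|$ is the corresponding $L^2$-norm. The \emph{computational effort} of an algorithm counts evaluations of $f$ and $g$, realizations of scalar random variables, arithmetic operations, and evaluations of special functions that do not depend on $d$, $f$, or $g$.

\begin{theorem}\label{thm:main}
Let $k,J\in\N$, $r\in\N_0$, $m,T\in(0,\infty)$, $L\in[0,\infty)$, $b_1,\dots,b_J\in[0,m)$, let $A\in\C^{k\times k}$ be invertible with all eigenvalues in the closed right half-plane, let $\theta\in[0,\pi/2]$ be the maximum of $|\arg a|$ over the eigenvalues $a$ of $A$, and in the case $\theta<\pi/2$ let
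\begin{equation}\label{eq:gamma}
\gamma=\max\Big\{2,\ \frac{2m}{1-2\theta/\pi}\Big\}.
\end{equation}
Call Borel functions $g\colon\T^d_\ell\to\C^k$ and $f=(f_1,\dots,f_J)\colon[0,T]\times\T^d_\ell\times\C^k\to(\C^k)^J$ admissible if for all $t,x,v,w$
\[
\|g\|\le1,\qquad\|f(t,\cdot,0)\|\le1,\qquad|f(t,x,v)-f(t,x,w)|\le L|v-w|.
\]
Let $\Comp(d,\eps)$ be the number of evaluations of $g$ that the best randomized algorithm needs, for the worst period $\ell$, to approximate $u(T,x)$ at a uniformly distributed point $x$ with root mean square error $\eps$, when $f=0$ and $g$ ranges over the smooth functions whose directional derivatives of orders $0,\dots,r$ are bounded by $1$ (see Setting~\ref{set:lower}). Then the following statements hold.
\begin{enumerate}[(i)]
\item\label{it:upper} If $\theta<\pi/2$, then for every $\delta>0$ there is $C\in(0,\infty)$ with the following property. For all $d\in\N$, $\ell>0$, $\eps\in(0,1]$, and all admissible $(f,g)$, equation \eqref{eq:pde} has a unique mild solution $u\in C([0,T],L^2(\T^d_\ell;\C^k))$, and an MLP approximation $U$ of the form \eqref{eq:mlp} below satisfies
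\[
\sup_{t\in[0,T]}\big(\E\big[\|U(t,\cdot)-u(t,\cdot)\|^2\big]\big)^{1/2}\le\eps .
\]
One value $U(t,x)$ is computed with at most $C\eps^{-\gamma-\delta}$ evaluations of $f$ and $g$ and with computational effort at most $Cd\,\eps^{-\gamma-\delta}$.
\item\label{it:lower} If $\theta<\pi/2$, then for every $\delta>0$ there is $\eps_0>0$ such that $\Comp(d,\eps)\ge\eps^{-\gamma+\delta}$ for all $\eps\in(0,\eps_0]$ and all $d\ge|\ln\eps|^3$.
\item\label{it:curse} If $\theta=\pi/2$, then there are $c,C\in(0,\infty)$ such that $\Comp(d,d^{-C})\ge e^{cd}$ for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

Item~\eqref{it:lower} only needs a dimension that is polylogarithmic in $1/\eps$. It therefore excludes every cost bound $Cd^p\eps^{-\gamma'}$ with $\gamma'<\gamma$, however large $p$ is. In the language of Novak \& Wo\'zniakowski~\cite{NW}, the problem is strongly polynomially tractable with exponent $\gamma$ if $\theta<\pi/2$, and it is not polynomially tractable if $\theta=\pi/2$. The table lists some cases. In it, $\varphi$ is globally Lipschitz continuous, so polynomial nonlinearities have to be truncated, and the last column refers to the class of all equations with the same leading operator.
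\begin{center}
\begin{tabular}{lll}
type & equation & exponent of $1/\eps$\\\hline
heat & $\partial_tu=\Delta u+\varphi(u)$ & $2$\\
Cahn--Hilliard & $\partial_tu=-\Delta^2u+\Delta\varphi(u)$ & $4$\\
Swift--Hohenberg & $\partial_tu=-(1+\Delta)^2u+\varphi(u)$ & $4$\\
phase-field crystal & $\partial_tu=\Delta\big((1+\Delta)^2u+\varphi(u)\big)$ & $6$\\
complex Ginzburg--Landau & $\partial_tu=e^{i\theta}\Delta u+\varphi(u)$, \ $0\le\theta<\pi/2$ & $2/(1-2\theta/\pi)$\\
Schr\"odinger & $\partial_tu=i\Delta u+\varphi(u)$ & none (exponential cost)
\end{tabular}
\end{center}

The second theorem adds the wave equation. It also shows that two features of Theorem~\ref{thm:main}\eqref{it:upper} cannot be removed: the averaging of the error in space, which is not needed for the heat equation in~\cite{HJKNW}, and the isotropy of the leading operator.

\begin{theorem}\label{thm:limits}
Let $T\in(0,\infty)$, $r\in\N_0$, and define $\Comp(d,\eps)$ as in Theorem~\ref{thm:main} for each of the equations below. In each case there are $c,C\in(0,\infty)$ such that the stated bound holds for all sufficiently large $d$.
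\begin{enumerate}[(i)]
\item\label{it:wave} For $\partial_t^2u=\Delta u$, $u(0,\cdot)=g$, $\partial_tu(0,\cdot)=0$ we have $\Comp(d,d^{-C})\ge e^{cd}$.
\item\label{it:point} For \eqref{eq:pde} with $\theta<\pi/2$ and $\gamma>2$, let $\Comp_0(d,\eps)$ be the analogous quantity for the single value $u(T,0)$. Then $\Comp_0(d,1)\ge e^{c\sqrt d}$.
\item\label{it:aniso} For $\partial_tu+\sum_{i=1}^d\partial_{x_i}^4u=0$, $u(0,\cdot)=g$ we have $\Comp(d,d^{-C})\ge d^{(\ln d)/2}$.
\end{enumerate}
\end{theorem}

The upper bound is uniform in the period $\ell$, whereas the lower bounds choose a large period. We do not claim that $\gamma$ is optimal on one fixed torus or for every individual nonlinearity. The upper bound also holds for Neumann conditions on cubes and for the Ornstein--Uhlenbeck operator; see Theorem~\ref{thm:cost}.

We now explain the algorithm and the origin of \eqref{eq:gamma}. Let $\omega=\pi/\gamma$. The symbol $\Phi(\lambda)=e^{-\lambda^mA}$ is bounded on every sector $|\arg\lambda|\le\alpha$ with $\alpha<\omega$. Hence $\Phi$ is a superposition of the imaginary powers $\lambda^{-i\tau}$, $\tau\in\R$, with coefficients that decay roughly like $e^{-\omega|\tau|}$. Each imaginary power can in turn be written through the heat symbols $e^{-s\lambda}$, $s>0$, at the price of a factor $1/|\Gamma(1+i\tau)|\approx e^{\pi|\tau|/2}$. If we discard the frequencies $|\tau|>R$, we obtain a signed mixture of heat semigroups. It approximates $\Phi(-\Delta)$ in the operator norm of $L^2$ with error about $e^{-\omega R}$, and its total weight is about $e^{(\pi/2-\omega)R}$. Neither number depends on $d$. With $N=e^{\pi R}$ Gaussian samples, the bias and the statistical error are both about $N^{-1/\gamma}$.

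Write the mild form of \eqref{eq:pde} as $u=\cS g+\cK F(u)$, where $F(u)(t,x)=f(t,x,u(t,x))$. Let $\mathbf S_N$ and $\mathbf K_N$ be the resulting $N$-sample approximations of $\cS$ and $\cK$, and let upper indices denote independent copies. The approximations in Theorem~\ref{thm:main} are $U_{-1}=U_0=0$ and
\begin{equation}\label{eq:mlp}
U_n=\mathbf S^{(n)}_{M^n}\,g+\sum_{l=0}^{n-1}\mathbf K^{(n,l)}_{M^{n-l}}\big[F(U_l)-\1_\N(l)F(U_{l-1})\big],\qquad n\in\N.
\end{equation}
This is the telescoping scheme of~\cite{EHJK,HJKNW}, except that the operators are biased and the bias is matched to the level. A small difference $F(U_l)-F(U_{l-1})$ is processed with few samples and with a crude mixture of small total weight. For the lower bound we show that in high dimension no algorithm can do essentially better than a mixture of translates. It then suffices to test the symbol against one imaginary power.

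Next we compare these results with earlier work. MLP approximations with polynomial cost are known for second-order equations with variable coefficients~\cite{HJKN}, with gradient-dependent nonlinearities~\cite{HJK,NNW}, and of Allen--Cahn type~\cite{BHHJK}. An abstract framework is given in~\cite{GJW}. Hutzenthaler \& Nguyen~\cite{HN} show that a particular MLP scheme fails for a Hamilton--Jacobi--Bellman equation; this is a statement about one algorithm and not about all of them. For higher-order and dispersive equations there are representations by signed path measures~\cite{Hochberg}, by iterated processes~\cite{Funaki}, and by branching processes~\cite{HLT,CP}, and there are numerical studies with neural networks~\cite{Hu,LG}. Randomized complexity bounds for linear elliptic equations of arbitrary order in fixed dimension are due to Heinrich~\cite{Heinrich}. To our knowledge, none of these works gives a cost bound polynomial in $d$ and $1/\eps$ for equations of order higher than two with general data, or an exponential lower bound for all randomized algorithms for the Schr\"odinger or wave equation with smooth data.

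Several of our tools are classical. The decomposition of a spectral multiplier into imaginary powers comes from the work of Stein~\cite{Stein} and Cowling~\cite{Cowling}, and the inversion of the Laplace transform by a truncated Mellin transform from McWhirter \& Pike~\cite{MP}. The reduction of randomized to average-case complexity goes back to Bakhvalov, and it is well known that adaption does not help for Gaussian measures; see~\cite{TWW}. Lemma~\ref{lem:sums} builds on the translation argument used to bound leverage scores of Fourier-sparse functions~\cite{ChenPrice,EMM}. The passage from $\R^d$ to a lattice by tent functions is the transference device of Jodeit~\cite{Jodeit}. We prove everything that we need from these sources.

Section~\ref{sec:linear} constructs and analyzes the random operators $\mathbf S_N$ and $\mathbf K_N$. Section~\ref{sec:mlp} contains the error and cost analysis of \eqref{eq:mlp} and proves Theorem~\ref{thm:main}\eqref{it:upper}. Section~\ref{sec:lower} establishes a lower bound for general Fourier multipliers and derives all remaining assertions from it.

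\section{Analysis of the linear propagator}\label{sec:linear}

In this section we approximate the linear propagator and the Duhamel integral by random operators. Subsection~\ref{sub:set} fixes the notation, Subsection~\ref{sub:symbol} treats the symbols, and Subsection~\ref{sub:op} treats the operators.

\subsection{Setting}\label{sub:set}

\begin{setting}\label{set:lin}
Let $k,J,m,T,b_1,\dots,b_J,A,\theta$ be as in Theorem~\ref{thm:main} with $\theta<\pi/2$, let
\[
\omega=\min\Big\{\frac\pi2,\frac{\pi/2-\theta}{m}\Big\}=\frac\pi\gamma,\qquad\alpha\in(0,\omega),\qquad b_0=0,\qquad q_j=1-\frac{b_j}m,\qquad q=\min_{1\le j\le J}q_j,
\]
and let $\chi\in C^2(\R,[0,1])$ be a piecewise polynomial function that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $j\in\{0,\dots,J\}$, $\lambda\ge0$, $\tau\in\R$ let (with $0^0=1$)
\[
\Phi_j(\lambda)=\lambda^{b_j}e^{-\lambda^mA},\qquad\mathfrak m_j(\tau)=-\int_0^\infty\Phi_j'(s)\,s^{i\tau}\,ds .
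\]
For $N\in\N$, $R=1+\frac{\ln N}\pi$, $y\in[-1,1]$, $v\in\R$ let
\[
h_{j,N}(\tau)=\chi(|\tau|-R)\frac{\mathfrak m_j(\tau)}{\Gamma(1+i\tau)},\qquad
w_{j,N}(y,v)=(R+1)\,(h_{j,N}-h_{j,N}'')\big((R+1)y\big)\,e^{i(R+1)yv}.
\]
Let $(E,\mathcal E,\mu)$ be a probability space such that $L^2(\mu)$ is separable, with norm $\|\cdot\|$. Let $\cL$ be a nonnegative self-adjoint operator in $L^2(\mu)$, acting componentwise on vectors. Let $\zeta$ be a random element, and let $X$ be a measurable $E$-valued map such that for all $s\ge0$ and all square integrable $\phi$
\begin{equation}\label{eq:markov}
\E[\phi(X(s,\cdot,\zeta))]=e^{-s\cL}\phi,\qquad\E\big[\|\phi(X(s,\cdot,\zeta))\|^2\big]=\|\phi\|^2 .
\end{equation}
Let $(\mathfrak u_\iota,\mathfrak c_\iota,\mathfrak r_\iota,\zeta_\iota)$, $\iota\in\N$, be i.i.d.\ samples with independent entries, where $\mathfrak u_\iota$ is uniform on $[-1,1]$, $\mathfrak c_\iota$ is standard Cauchy, $\mathfrak r_\iota$ is uniform on $[0,1]$, and $\zeta_\iota$ is distributed as $\zeta$. For measurable $g\colon E\to\C^k$ and $v=(v_1,\dots,v_J)\colon[0,T]\times E\to(\C^k)^J$ with $\|g\|+\sup_t\|v(t)\|<\infty$ let
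\[
(\cS g)(t)=\Phi_0(t^{1/m}\cL)g,\qquad(\cK v)(t)=\sum_{j=1}^J\int_0^ts^{q_j-1}\Phi_j(s^{1/m}\cL)\,v_j(t-s)\,ds,
\]
and, with $s_{\iota,j}=t\,\mathfrak r_\iota^{1/q_j}$, let
\begin{align*}
(\mathbf S_Ng)(t,x)&=\frac1N\sum_{\iota=1}^Nw_{0,N}(\mathfrak u_\iota,\mathfrak c_\iota)\,g\big(X(t^{1/m}e^{\mathfrak c_\iota},x,\zeta_\iota)\big),\\
(\mathbf K_Nv)(t,x)&=\frac1N\sum_{\iota=1}^N\sum_{j=1}^J\frac{t^{q_j}}{q_j}\,w_{j,N}(\mathfrak u_\iota,\mathfrak c_\iota)\,v_j\big(t-s_{\iota,j},X(s_{\iota,j}^{1/m}e^{\mathfrak c_\iota},x,\zeta_\iota)\big).
\end{align*}
The same formulas define $\cK v$ and $\mathbf K_Nv$ for random fields $v$. For $\beta\ge1$ and a jointly measurable random field $V$ on $[0,T]\times E$ let
\[
\nn V=\sup_{t\in[0,T]}e^{-\beta t}\big(\E\big[\|V(t,\cdot)\|^2\big]\big)^{1/2}.
\]
\end{setting}

Since $s^{q_j-1}\Phi_j(s^{1/m}\lambda)=\lambda^{b_j}e^{-s\lambda^mA}$, the operator $\cK$ is the Duhamel integral of \eqref{eq:pde} with $\cL$ in place of $-\Delta$. The weights are explicit, because $\mathfrak m_j(\tau)=\frac{i\tau}m\Gamma\big(\frac{b_j+i\tau}m\big)A^{-(b_j+i\tau)/m}$, extended continuously to $\tau=0$.

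Condition \eqref{eq:markov} holds in the following cases, where $\zeta$ is standard normal in $\R^d$:
\begin{itemize}
\item $\cL=-\Delta$ on $\T^d_\ell$, with $X(s,x,\zeta)=x+\sqrt{2s}\,\zeta$;
\item $\cL=-\Delta$ on $[0,\ell]^d$ with Neumann conditions, with the same point reflected back into the cube;
\item $\cL=-\Delta+x\cdot\nabla$ with $\mu$ standard Gaussian, with $X(s,x,\zeta)=e^{-s}x+\sqrt{1-e^{-2s}}\,\zeta$.
\end{itemize}
All constants in Sections~\ref{sec:linear} and~\ref{sec:mlp} are independent of $(E,\mathcal E,\mu)$, $\cL$, $X$, and $\zeta$. This is why they do not depend on the dimension.

\subsection{Signed mixtures of heat symbols}\label{sub:symbol}

\begin{lemma}[Approximation of the symbols]\label{lem:symbol}
Assume Setting~\ref{set:lin} and let $\Phi_{j,N}(\lambda)=\E[w_{j,N}(\mathfrak u_1,\mathfrak c_1)\exp(-\lambda e^{\mathfrak c_1})]$. Then there is $C_0\in(0,\infty)$ such that for all $j\in\{0,\dots,J\}$, $N\in\N$
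\[
\sup_{\lambda\ge0}|\Phi_j(\lambda)|\le C_0,\qquad\sup_{y,v}|w_{j,N}(y,v)|\le C_0N^{\frac12-\frac\alpha\pi},\qquad\sup_{\lambda\ge0}|\Phi_j(\lambda)-\Phi_{j,N}(\lambda)|\le C_0N^{-\frac\alpha\pi}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha'\in(\alpha,\omega)$ and omit the index $j$. Positive constants $c,C$ may change from line to line and do not depend on $N$.

We have $m\alpha'+\theta<\pi/2$. So for $|\arg\lambda|\le\alpha'$ the eigenvalues of $(\lambda/|\lambda|)^mA$ stay in a compact subset of the open right half-plane, and $|e^{-\lambda^mA}|\le Ce^{-c|\lambda|^m}$. This gives the first bound. It also shows that the entire function
\[
\psi(v)=-e^v\Phi'(e^v)=(me^{mv}A-b)\,e^{bv}\exp(-e^{mv}A)
\]
satisfies $|\psi(v)|\le Ce^{-c|\operatorname{Re}v|}$ on the strip $|\operatorname{Im}v|\le\alpha'$. Now $\mathfrak m(\tau)=\int_\R\psi(v)e^{i\tau v}\,dv$. Differentiating under the integral and moving the line of integration to $\operatorname{Im}v=\alpha'\operatorname{sign}\tau$ yields
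\begin{equation}\label{eq:mellin}
|\mathfrak m(\tau)|+|\mathfrak m'(\tau)|+|\mathfrak m''(\tau)|\le Ce^{-\alpha'|\tau|}.
\end{equation}
By Stirling's formula, $|1/\Gamma(s)|\le Ce^{\pi|\operatorname{Im}s|/2}$ for $\frac12\le\operatorname{Re}s\le\frac32$. By Cauchy's estimates, the first two derivatives of $1/\Gamma$ obey a bound of the same form on $\operatorname{Re}s=1$. Hence
\[
|w_N|\le C(R+1)e^{(\pi/2-\alpha')R}\le Ce^{(\pi/2-\alpha)R}\le CN^{1/2-\alpha/\pi},
\]
which is the second bound.

For the third bound let $\rho(v)=\frac1{2\pi}\int_\R h_N(\tau)e^{i\tau v}\,d\tau$. The function $h_N$ is $C^2$ and is supported in $[-R-1,R+1]$. Two integrations by parts give
\[
\pi(1+v^2)\rho(v)=\frac12\int_\R(h_N-h_N'')(\tau)e^{i\tau v}\,d\tau=\E[w_N(\mathfrak u_1,v)].
\]
Thus $\rho$ is integrable and $\Phi_N(\lambda)=\int_\R\exp(-\lambda e^v)\rho(v)\,dv$. For $\lambda>0$ we have
\[
\int_\R\lambda e^v\exp(-\lambda e^v)e^{i\tau v}\,dv=\Gamma(1+i\tau)\lambda^{-i\tau}.
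\]
Fubini's theorem and Fourier inversion therefore show that
\[
-\lambda\Phi_N'(\lambda)=\frac1{2\pi}\int_\R\chi(|\tau|-R)\,\mathfrak m(\tau)\lambda^{-i\tau}\,d\tau,\qquad-\lambda\Phi'(\lambda)=\frac1{2\pi}\int_\R\mathfrak m(\tau)\lambda^{-i\tau}\,d\tau .
\]
It follows that
\[
\Phi(\lambda)-\Phi_N(\lambda)=\frac1{2\pi}\int_{|\tau|\ge R}\big(1-\chi(|\tau|-R)\big)\frac{\mathfrak m(\tau)}{i\tau}\lambda^{-i\tau}\,d\tau .
\]
Indeed, both sides have the same derivative, and both tend to $0$ as $\lambda\to\infty$, the right-hand side by the Riemann--Lebesgue lemma. By \eqref{eq:mellin} and $R\ge1$, the right-hand side is bounded by $Ce^{-\alpha'R}\le CN^{-\alpha/\pi}$. The bound extends to $\lambda=0$ by continuity.
\end{proof}

\subsection{Properties of the random operators}\label{sub:op}

\begin{lemma}[Monte Carlo Duhamel integrals]\label{lem:op}
Assume Setting~\ref{set:lin}. Then there is $C_1\in[1,\infty)$ such that for all $\beta\ge1$, $N\in\N$, all square integrable $g$, and all random fields $v$ that satisfy $\nn v<\infty$ and are jointly measurable with respect to a sigma-algebra independent of the samples,
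\begin{align*}
\nn{\cS g}&\le C_1\|g\|,&\nn{\mathbf S_Ng-\cS g}&\le C_1N^{-\alpha/\pi}\|g\|,\\
\nn{\cK v}&\le C_1\beta^{-q/2}\nn v,&\nn{\mathbf K_Nv-\cK v}&\le C_1\beta^{-q/2}N^{-\alpha/\pi}\nn v .
\end{align*}
\end{lemma}

\begin{proof}
By the spectral theorem, a bounded matrix-valued Borel function $\Psi$ on $[0,\infty)$ satisfies $\|\Psi(s\cL)\phi\|\le\sup|\Psi|\,\|\phi\|$ for all $s\ge0$. The two bounds on the left follow from this, Lemma~\ref{lem:symbol}, Minkowski's inequality, and
\begin{equation}\label{eq:weight}
\int_0^\infty s^{q_j-1}e^{-\beta s}\,ds=\Gamma(q_j)\beta^{-q_j}.
\end{equation}

Fix $t\in(0,T]$ and write $(\mathbf K_Nv)(t)=\frac1N\sum_{\iota=1}^N\sum_{j=1}^JY_{\iota,j}$. The random variable $s_{\iota,j}$ has density $q_jt^{-q_j}s^{q_j-1}$ on $(0,t)$. By the first identity in \eqref{eq:markov},
\[
\E[Y_{\iota,j}\mid v]=\int_0^ts^{q_j-1}\Phi_{j,N}(s^{1/m}\cL)\,v_j(t-s)\,ds .
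\]
Lemma~\ref{lem:symbol} and \eqref{eq:weight} then bound the bias:
\[
\big(\E\big[\|\E[(\mathbf K_Nv)(t)\mid v]-(\cK v)(t)\|^2\big]\big)^{1/2}\le C_0N^{-\alpha/\pi}e^{\beta t}\nn v\sum_{j=1}^J\Gamma(q_j)\beta^{-q_j}.
\]
By the second identity in \eqref{eq:markov} and Lemma~\ref{lem:symbol},
\begin{align*}
\E\big[\|Y_{\iota,j}\|^2\big]&\le C_0^2N^{1-2\alpha/\pi}\,\frac{t^{q_j}}{q_j}\int_0^ts^{q_j-1}\,\E\big[\|v_j(t-s)\|^2\big]\,ds\\
&\le C_0^2N^{1-2\alpha/\pi}\,\frac{T^{q_j}}{q_j}\,\Gamma(q_j)(2\beta)^{-q_j}e^{2\beta t}\nn v^2 .
\end{align*}
Given $v$, the sums $\sum_jY_{\iota,j}$, $\iota\in\N$, are i.i.d.\ in a Hilbert space. So the root mean square deviation of $(\mathbf K_Nv)(t)$ from its conditional expectation is at most $N^{-1/2}\sum_j(\E[\|Y_{1,j}\|^2])^{1/2}$. Adding the bias proves the bound for $\mathbf K_N$; at $t=0$ both operators vanish.

Similarly, $(\mathbf S_Ng)(t)$ has expectation $\Phi_{0,N}(t^{1/m}\cL)g$ and is an average of $N$ i.i.d.\ terms with second moment at most $C_0^2N^{1-2\alpha/\pi}\|g\|^2$. This proves the remaining bound.
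\end{proof}

\section{Convergence rates for multilevel Picard approximations for parabolic systems}\label{sec:mlp}

In this section we bound the exact solution, estimate the error of \eqref{eq:mlp}, and compare the error with the computational effort.

\subsection{Setting}

\begin{setting}\label{set:mlp}
Assume Setting~\ref{set:lin}, let $L\in[0,\infty)$, and let $g\colon E\to\C^k$ and $f\colon[0,T]\times E\times\C^k\to(\C^k)^J$ be measurable functions with
\[
D:=\|g\|+\sup_{t\in[0,T]}\|f(t,\cdot,0)\|<\infty,\qquad|f(t,x,v)-f(t,x,w)|\le L|v-w|
\]
for all $t,x,v,w$. Let $F(V)(t,x)=f(t,x,V(t,x))$. Call $u\in C([0,T],L^2(\mu;\C^k))$ a mild solution if $u=\cS g+\cK F(u)$. Let $M\ge2$ be an integer. Let $\mathbf S^{(n)}_{M^n}$ and $\mathbf K^{(n,l)}_{M^{n-l}}$, $0\le l<n$, be versions of the operators in Setting~\ref{set:lin} built from mutually independent families of samples, and define the random fields $U_n$ by \eqref{eq:mlp}.
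\end{setting}

The samples are drawn once, so each $U_n$ is a single random function on $[0,T]\times E$. By induction, $U_n$ is jointly measurable and depends only on the samples of operators whose first index is at most $n$. In particular, $U_l$ and $U_{l-1}$ are independent of the samples of $\mathbf K^{(n,l)}_{M^{n-l}}$.

\subsection{Upper bound for the exact solution}

\begin{lemma}\label{lem:exact}
Assume Setting~\ref{set:mlp}. Then there is a unique mild solution $u$. If $\beta\ge1$ satisfies $C_1\beta^{-q/2}L\le\frac12$, then $\nn u\le2C_1D$.
\end{lemma}

\begin{proof}
The function $\cS g$ is continuous in time by the spectral theorem. The function $\lambda\Phi_j'(\lambda)$ is bounded, so the kernel $s\mapsto s^{q_j-1}\Phi_j(s^{1/m}\cL)$ is continuous on $(0,T]$ in operator norm. It is also integrable. Hence $\cK$ maps bounded measurable $L^2$-valued functions to continuous ones. By Lemma~\ref{lem:op}, the map $u\mapsto\cS g+\cK F(u)$ is a contraction of $C([0,T],L^2(\mu;\C^k))$ with constant $\frac12$ in the norm $\nn\cdot$. It sends $0$ to a function of norm at most $C_1D$. Banach's fixed point theorem gives the claim.
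\end{proof}

\subsection{Error analysis for multilevel Picard approximations}

\begin{theorem}\label{thm:error}
Assume Setting~\ref{set:mlp} and let $u$ be the mild solution. Then there is $C_2\in[1,\infty)$, depending only on $M$, $L$, $T$, $q$, and $C_1$, such that for all $n\in\N_0$
\[
\sup_{t\in[0,T]}\big(\E\big[\|U_n(t)-u(t)\|^2\big]\big)^{1/2}\le C_2D\,\big(2M^{-\alpha/\pi}\big)^n .
\]
\end{theorem}

\begin{proof}
Let $\eta=M^{-\alpha/\pi}$, choose $\beta\ge1$ with $C_1\beta^{-q/2}L\le\eta/2$, and put $e_n=\nn{U_n-u}$. The differences $V_l=F(U_l)-\1_\N(l)F(U_{l-1})$ satisfy $\sum_{l=0}^{n-1}V_l=F(U_{n-1})$. Therefore
\[
U_n-u=\big(\mathbf S^{(n)}_{M^n}g-\cS g\big)+\sum_{l=0}^{n-1}\big(\mathbf K^{(n,l)}_{M^{n-l}}-\cK\big)V_l+\cK\big[F(U_{n-1})-F(u)\big].
\]
We have $V_0=F(0)$, and $\nn{V_l}\le L(e_l+e_{l-1})$ for $l\ge1$. Lemma~\ref{lem:op} shows inductively that every $e_n$ is finite and that
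\[
e_n\le C_1D\eta^n+\frac\eta2\sum_{l=1}^{n-1}\eta^{n-l}(e_l+e_{l-1})+\frac\eta2e_{n-1}.
\]
Since $\eta\le1$, the numbers $a_n=e_n/\eta^n$ satisfy
\[
a_n\le C_1D+\frac12\sum_{l=1}^{n-1}(a_l+a_{l-1})+\frac12a_{n-1}\le2C_1D+\sum_{l=0}^{n-1}a_l .
\]
Lemma~\ref{lem:exact} gives $a_0\le2C_1D$, and induction gives $a_n\le2^{n+1}C_1D$. The claim holds with $C_2=2C_1e^{\beta T}$.
\end{proof}

\subsection{Analysis of the computational effort}

\begin{lemma}[Computational effort]\label{lem:cost}
Assume Setting~\ref{set:mlp}. Then one value $U_n(t,x)$ can be computed with at most $((2J+1)M)^n$ evaluations of $X$, at most twice as many evaluations of $f$ and $g$, at most $6M^n$ samples, and $O(((2J+1)M)^n)$ further operations, where the implied constant depends only on $k$ and $J$.
\end{lemma}

\begin{proof}
Let $c_n$ be the number of evaluations of $X$ when \eqref{eq:mlp} is evaluated recursively. Then $c_{-1}=c_0=0$ and
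\[
c_n\le M^n+J\sum_{l=0}^{n-1}M^{n-l}(1+c_l+c_{l-1}).
\]
Since $M\ge2$, the numbers $x_n=c_n/M^n$ satisfy $x_n\le1+2J+2J\sum_{l=1}^{n-1}x_l$. Induction gives $x_n\le(2J+1)^n$. Each evaluation of $X$ is accompanied by at most two evaluations of $f$ or $g$, one evaluation of a weight, and a bounded number of other operations. The operators with first index $i$ use $M^i+\sum_{l<i}M^{i-l}\le3M^i$ samples, and $\sum_{i\le n}3M^i\le6M^n$.
\end{proof}

\begin{theorem}\label{thm:cost}
Let $k,J,m,T,L,b_1,\dots,b_J,A,\gamma$ be as in Theorem~\ref{thm:main} with $\theta<\pi/2$, and let $\delta>0$. Then there are $\alpha\in(0,\omega)$, $M\ge2$, $C\in(0,\infty)$, and integers $n_\eps$, $\eps\in(0,1]$, such that in every instance of Setting~\ref{set:mlp} with these parameters
\[
\sup_{t\in[0,T]}\big(\E\big[\|U_{n_\eps}(t)-u(t)\|^2\big]\big)^{1/2}\le\eps D\qquad\text{and}\qquad((2J+1)M)^{n_\eps}\le C\eps^{-\gamma-\delta}.
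\]
\end{theorem}

\begin{proof}
Choose $\alpha<\omega$ with $\pi/\alpha<\gamma+\delta$. For large $M$ the number $\varrho=2M^{-\alpha/\pi}$ satisfies $\varrho<1$ and $(2J+1)M\le\varrho^{-(\gamma+\delta)}$. Fix such an $M$ and let $n_\eps$ be the least $n\in\N_0$ with $C_2\varrho^n\le\eps$. Theorem~\ref{thm:error} gives the error bound. Minimality gives $\varrho^{-n_\eps}\le C_2/(\varrho\eps)$, and the cost bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:upper}]
Apply Lemma~\ref{lem:exact}, Lemma~\ref{lem:cost}, and Theorem~\ref{thm:cost} on $\T^d_\ell$, with $\eps/2$ in place of $\eps$. Admissible data satisfy $D\le2$. Drawing a sample and evaluating $X$ each take $O(d)$ operations.
\end{proof}

\section{Lower bounds for arbitrary randomized algorithms}\label{sec:lower}

In this section we reduce lower bounds to the construction of a test measure on frequency space. A good test measure has a large integral against the symbol of the equation and a uniformly small Fourier transform. We then construct such measures for parabolic, dispersive, and anisotropic equations.

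\subsection{Setting}

\begin{setting}\label{set:lower}
Let $d\in\N$, $r\in\N_0$, and let $p\colon\R^d\to\C$ be continuous with $|p|\le1$. For smooth $g\colon\T^d_\ell\to\C$ let $p(\mathrm D)g$ be obtained by multiplying the Fourier coefficient of $g$ at each frequency $\xi\in\frac{2\pi}\ell\Z^d$ by $p(\xi)$. Let $\mathcal G_\ell$ be the set of smooth $g\colon\T^d_\ell\to\C$ with $|\partial_{v_1}\cdots\partial_{v_j}g|\le1$ for all $0\le j\le r$ and all unit vectors $v_1,\dots,v_j$.

An algorithm receives a point $x\in\T^d_\ell$ and an independent random seed, and evaluates $g$ successively at points of its choice. Each point, the decision to stop, and the output are measurable functions of $x$, the seed, and the values already seen. The algorithm may depend on $p$, $r$, $\ell$, and $\eps$. For uniformly distributed $x$, its error is
\[
\sup_{g\in\mathcal G_\ell}\big(\E\big[|\mathrm{output}-(p(\mathrm D)g)(x)|^2\big]\big)^{1/2},
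\]
and its cost is the supremum over $\mathcal G_\ell$ of the expected number of evaluations. Let $\mathcal N(p,\eps)$ be the supremum over $\ell>0$ of the infimum of the costs of algorithms with error at most $\eps$. Let $\mathcal N_0(p,\eps)$ be the same quantity with $x=0$.
\end{setting}

The quantities $\Comp$ and $\Comp_0$ are defined in the same way, with $\C^k$-valued data and with $u(T,\cdot)$ in place of $p(\mathrm D)g$. Let $v$ be a unit eigenvector of $A$ with eigenvalue $a_0$. The solution of \eqref{eq:pde} with $f=0$ and initial value $gv$ satisfies $u(T,\cdot)=(p(\mathrm D)g)v$ with $p(\xi)=\exp(-Ta_0|\xi|^{2m})$. Hence $\Comp(d,\eps)\ge\mathcal N(p,\eps)$ and $\Comp_0(d,\eps)\ge\mathcal N_0(p,\eps)$.

We shall use two simple reductions. First, for all symbols considered below, $\mathcal N(p,\eps)$ is nondecreasing in $d$: apply an algorithm to functions of fewer variables and draw the remaining coordinates of $x$ at random. Second, an even symbol $p$ may be replaced by $\bar p$, by conjugating the data and the output.

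\subsection{An inequality for exponential sums}

For $a\in\N$ let $Q_a=\{-a,\dots,a\}^d$. For $n\in\N$ let $\nu_n$ be the law of $K-K'$, where $K$ and $K'$ are independent and uniform on $Q_{(d+1)n}$ and $Q_{dn}$, respectively. The measure $\nu_n$ is supported in $Q_{3dn}$. For $d\ge2$ it satisfies
\begin{equation}\label{eq:nu}
\nu_n(Q_n)\le\frac{\#Q_n}{\#Q_{(d+1)n}}\le\Big(\frac3{2d+3}\Big)^d\le2^{-d}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $\kappa\colon\Z^d\to\C$ be supported in $Q_n$, and assume that $|\sum_z\kappa(z)e^{iz\cdot y}|\le\sigma$ for all $y\in\R^d$. Let $\mathcal F(z)=\sum_{j=1}^Na_je^{iz\cdot y_j}$ with arbitrary $a_j\in\C$ and $y_j\in\R^d$. Then
\[
\Big|\sum_z\kappa(z)\mathcal F(z)\Big|\le\sigma\sqrt{eN}\,\|\mathcal F\|_{L^2(\nu_n)}.
\]
\end{lemma}

\begin{proof}
The span $\mathcal V$ of the functions $z\mapsto e^{iz\cdot y_j}$ is translation invariant and has dimension at most $N$. It contains $H(z)=\sum_{z''}\kappa(z'')\mathcal F(z+z'')$, and we have to bound $|H(0)|$.

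Take an orthonormal basis $(\phi_j)$ of the restrictions of $\mathcal V$ to $Q_{dn}$, with respect to the uniform distribution, and let $\vartheta=\sum_j|\phi_j|^2$. Then $\E[\vartheta(K')]\le N$. Fix $z'\in Q_{dn}$. We expand $H(\cdot-z')\in\mathcal V$ in this basis and evaluate it at $z'$. The Cauchy--Schwarz inequality gives
\[
|H(0)|^2\le\frac{\vartheta(z')}{\#Q_{dn}}\sum_{z\in Q_{dn}}|H(z-z')|^2 .
\]
The values of $H$ on $Q_{dn}-z'$ do not change if $\mathcal F$ is set to zero outside $Q_{(d+1)n}-z'$. Plancherel's theorem on $\Z^d$ therefore yields
\[
\sum_{z\in Q_{dn}}|H(z-z')|^2\le\sigma^2\sum_{z\in Q_{(d+1)n}}|\mathcal F(z-z')|^2 .
\]
Moreover, $\#Q_{(d+1)n}/\#Q_{dn}\le(1+1/d)^d\le e$. Hence
\[
|H(0)|\le\sigma\sqrt{e\,\vartheta(z')}\,\big(\E[|\mathcal F(K-z')|^2]\big)^{1/2}.
\]
Average over $z'$ and apply the Cauchy--Schwarz inequality once more.
\end{proof}

\subsection{A lower bound for Fourier multipliers}

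\begin{proposition}\label{prop:general}
Assume Setting~\ref{set:lower} with $d\ge2$. Let $n\in\N$, $B\ge1$, $\eps>0$, $\mathcal Q=[-B,B]^d$, and let $\kappa$ be a complex Borel measure on $\R^d$ of total variation at most $1$. Let $\sigma>0$ and $\Pi,\rho,\Lambda$ satisfy
\begin{align*}
\sigma&\ge\sup_{y\in\R^d}\Big|\int e^{i\xi\cdot y}\,\kappa(d\xi)\Big|+|\kappa|(\R^d\setminus\mathcal Q),\\
\Pi&=\Big|\int p\,d\kappa\Big|-|\kappa|(\R^d\setminus\mathcal Q)-\sup\big\{|p(\xi)-p(\xi')|\colon\xi,\xi'\in\mathcal Q,\ |\xi-\xi'|_\infty\le B/n\big\},\\
\rho&=2^{-d/2}+\sup_{\xi\notin\mathcal Q}|p(\xi)|,\qquad\qquad\Lambda=2\,(3d^{3/2}B)^r\sqrt{d\ln(80d^2n)}.
\end{align*}
Then
\begin{align}
\Pi&\le6\Lambda\eps+4\sigma\sqrt{\mathcal N(p,\eps)}\,(6\Lambda\eps+\rho),\label{eq:avg}\\
\Pi&\le6\Lambda\eps\,\sigma+4\sigma\sqrt{\mathcal N_0(p,\eps)}\,(6\Lambda\eps+\rho).\label{eq:pt}
\end{align}
\end{proposition}

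\begin{proof}
Let $h=B/n$, $\ell=2\pi/h$, and $p_h(z)=p(hz)$. It suffices to prove each inequality with the complexity replaced by the cost $N<\infty$ of an arbitrary algorithm on $\T^d_\ell$ whose error, in the respective sense, is at most $\eps$.

\emph{Step 1: a test measure on the lattice.} For $z\in\Z^d$ let
\[
\kappa'(z)=\int_{\mathcal Q}\prod_{i=1}^d\big(1-|\xi_i/h-z_i|\big)_+\,\kappa(d\xi).
\]
The tent functions form a partition of unity. So $\kappa'$ is supported in $Q_n$, $\sum_z|\kappa'(z)|\le1$, and $|\sum_z\kappa'(z)p_h(z)|\ge\Pi$.

For $t,y\in\R$ we have
\[
\sum_{z\in\Z}(1-|t-z|)_+\,e^{izy}=\sum_{j\in\Z}c_j(y)\,e^{it(y+2\pi j)},\qquad c_j(y)=\Big(\frac{\sin(y/2+\pi j)}{y/2+\pi j}\Big)^2,
\]
with $\sin(0)/0=1$. Indeed, $e^{-ity}$ times the left-hand side is continuous and $1$-periodic in $t$, and its Fourier coefficients are the summable numbers $c_j(y)$. Setting $t=0$ shows that $\sum_jc_j(y)=1$. Applying this identity in each coordinate, we see that $\sum_z\kappa'(z)e^{iz\cdot y}$ is an average of values of the Fourier transform of $\1_{\mathcal Q}\kappa$. Its modulus is thus at most $\sigma$.

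\emph{Step 2: Gaussian data.} Let $Z_*$ and $Z_z$, $z\in\Z^d$, be independent standard complex Gaussian variables. For \eqref{eq:avg} we use the random function
\[
g(x)=\sum_z\sqrt{\tfrac12\big(\nu_n(z)+|\kappa'(z)|\big)}\,Z_z\,e^{ihz\cdot x},
\]
and for \eqref{eq:pt} we use
\[
g(x)=\sum_z\sqrt{\tfrac12\nu_n(z)}\,Z_z\,e^{ihz\cdot x}+\frac{Z_*}{\sqrt2\,\sigma}\sum_z\kappa'(z)\,e^{ihz\cdot x}.
\]
In both cases $g$ is a trigonometric polynomial with frequencies in $[-3dB,3dB]^d$, and $\E[|g(x)|^2]\le1$ for every $x$.

By Bernstein's inequality, a partial derivative increases the supremum norm of such a polynomial by a factor of at most $3dB$. A directional derivative therefore increases it by a factor of at most $3d^{3/2}B$. It also follows that $\sup|g|$ is at most twice the maximum of $|g|$ over a product grid of mesh at most $1/(3d^2B)$. There is such a grid with at most $(20d^2n)^d$ points. Since $\P(|g(x)|>t)\le e^{-t^2}$, a union bound with $t^2=d\ln(80d^2n)$ gives
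\[
\P(g/\Lambda\in\mathcal G_\ell)\ge1-4^{-d}\ge\tfrac{15}{16}.
\]

\emph{Step 3: reduction to linear rules.} Let $N'=\lfloor4N\rfloor$ and let
\[
\mathfrak v^2=\inf_{a_j\in\C,\ y_j\in\R^d}\E\Big[\Big|(p(\mathrm D)g)(0)-\sum_{j=1}^{N'}a_jg(y_j)\Big|^2\Big].
\]
The first random function is stationary, so for it the infimum is unchanged if $0$ is replaced by any other point. We claim that $\mathfrak v<4\Lambda\eps$, and may assume $\mathfrak v>0$.

Run the algorithm on $g/\Lambda$, with $x$ and the seed independent of $g$. Interrupt it with output $0$ if it asks for more than $N'$ values, and add dummy evaluations if it stops earlier. By Step~2 and two applications of Markov's inequality,
\begin{equation}\label{eq:success}
\P\big(|(p(\mathrm D)g)(x)-\Lambda\cdot\mathrm{output}|\le2\Lambda\eps\big)\ge\tfrac{15}{16}-\tfrac14-\tfrac14=\tfrac7{16}.
\end{equation}
Now fix $x$ and the seed. The values of $g$ and of $p(\mathrm D)g$ are complex linear functionals of a finite standard complex Gaussian vector $Z$. Given the first $j$ observations, $Z$ is the sum of a known vector and a standard Gaussian vector on the common kernel of the $j$ observed functionals. This follows by induction on $j$, because the next functional is determined by the earlier observations.

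Given all $N'$ observations, $(p(\mathrm D)g)(x)$ is therefore complex Gaussian. Its variance is the squared distance of this functional from the span of the observed ones, which is at least $\mathfrak v^2$. Its density is thus bounded by $1/(\pi\mathfrak v^2)$, and the probability in \eqref{eq:success} is at most $4\Lambda^2\eps^2/\mathfrak v^2$. Hence $\mathfrak v\le8\Lambda\eps/\sqrt7<4\Lambda\eps$.

\emph{Step 4: conclusion.} By Step~3 there are $a_j,y_j$ whose linear rule has root mean square error at most $4\Lambda\eps$. Let $\mathcal F(z)=\sum_{j=1}^{N'}a_je^{ihz\cdot y_j}$. For the first random function the squared error equals
\[
\tfrac12\|p_h-\mathcal F\|^2_{L^2(\nu_n)}+\tfrac12\sum_z|\kappa'(z)|\,|p_h(z)-\mathcal F(z)|^2 .
\]
For the second it equals
\[
\tfrac12\|p_h-\mathcal F\|^2_{L^2(\nu_n)}+\frac1{2\sigma^2}\Big|\sum_z\kappa'(z)\big(p_h(z)-\mathcal F(z)\big)\Big|^2 .
\]
Since $4\sqrt2\le6$, we have $\|p_h-\mathcal F\|_{L^2(\nu_n)}\le6\Lambda\eps$ in both cases. Furthermore, $|\sum_z\kappa'(z)(p_h(z)-\mathcal F(z))|$ is at most $6\Lambda\eps$ in the first case and at most $6\Lambda\eps\sigma$ in the second. By \eqref{eq:nu}, $\|p_h\|_{L^2(\nu_n)}\le\rho$. Lemma~\ref{lem:sums} now gives
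\[
\Big|\sum_z\kappa'(z)\mathcal F(z)\Big|\le\sigma\sqrt{4eN}\,(6\Lambda\eps+\rho)\le4\sigma\sqrt N\,(6\Lambda\eps+\rho).
\]
Together with Step~1 this proves \eqref{eq:avg} and \eqref{eq:pt}.
\end{proof}

\subsection{Parabolic equations}

\begin{lemma}[Testing against an imaginary power]\label{lem:test}
Let $r\in\N_0$, $m>0$, let $a\in\C\setminus\{0\}$ satisfy $\arg a=\theta\in[0,\pi/2)$, and let $\omega=\min\{\pi/2,(\pi/2-\theta)/m\}$. For large $\tau>0$ let $d=\lceil\tau^2\rceil$ and $p(\xi)=\exp(-a|\xi|^{2m})$. Then $\kappa$, $B$, $n$, and $\sigma$ in Proposition~\ref{prop:general} can be chosen such that, as $\tau\to\infty$,
\[
\Pi\ge e^{-\omega\tau-o(\tau)},\qquad\sigma\le e^{-\pi\tau/2+o(\tau)},\qquad\Lambda=e^{o(\tau)},\qquad\rho\le e^{-\tau^2/4}.
\]
\end{lemma}

\begin{proof}
Let $V=\tau^{2/3}$, $B=e^{2V}$, and $n=\lceil e^{\tau^2}\rceil$. The bounds for $\Lambda$ and $\rho$ follow directly from their definitions. Call a quantity \emph{negligible} if it is $O(e^{-K\tau})$ for every $K>0$. The symbol $p$ is H\"older continuous with exponent $\min\{1,2m\}$ and with a constant independent of $d$. So the last term in $\Pi$ is negligible. If $\omega=\pi/2$, we take for $\kappa$ the point mass at the origin with weight $e^{-\pi\tau/2}$, and the claim follows.

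Assume now that $\omega=(\pi/2-\theta)/m$. Let $G$ be standard normal in $\R^d$, let $s=1+i\tau$, and let
\[
H(u)=\frac1{\sqrt{2\pi}}\int_{-\infty}^Ve^{-(u-v)^2/2}\,dv .
\]
The function $H$ is entire. For real $u,w$ it satisfies $|H(u+iw)|\le e^{w^2/2}H(u)$, and $\int_\R e^uH(u)\,du=e^{V+1/2}$. Define a measure of total variation at most $1$ by
\[
\int\phi\,d\kappa=e^{-V-1/2}\int_\R e^{su}H(u)\,\E\big[\phi(e^{u/2}G)\big]\,du .
\]

\emph{The tail.} For $u\ge V$ we have $H(u)\le e^{-(u-V)^2/2}$. Splitting the integral at $u=2V$ gives
\[
|\kappa|(\R^d\setminus\mathcal Q)\le\int_V^\infty e^{-(t-1)^2/2}\,dt+2d\exp(-e^{2V}/2).
\]
This is negligible, since $V^2=\tau^{4/3}$.

\emph{The Fourier transform.} We have
\[
\int e^{i\xi\cdot y}\,\kappa(d\xi)=e^{-V-1/2}\int_\R e^{su}H(u)\exp(-e^u|y|^2/2)\,du .
\]
The last factor has modulus at most $1$ on the strip $0\le\operatorname{Im}u\le\pi/2$. Moving the line of integration to $\operatorname{Im}u=\pi/2$ bounds the expression by $e^{\pi^2/8}e^{-\pi\tau/2}$, uniformly in $y$. This proves the bound for $\sigma$.

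\emph{The integral of the symbol.} We first replace $H$ by $1$ in the formula for $e^{V+1/2}\int p\,d\kappa$. The range $u\le V/2$ causes an error of at most $e^{V/2-V^2/8}$. On the range $u>V/2$ we substitute $\lambda=e^u|G|^2$ and obtain an error of at most
\[
\E\big[|G|^{-2}\1_{\{|G|<1\}}\big]\int_0^\infty e^{-\lambda^m\operatorname{Re}a}\,d\lambda+\int_{e^{V/2}}^\infty e^{-\lambda^m\operatorname{Re}a}\,d\lambda .
\]
Polar coordinates show that the expectation is at most $2^{1-d/2}/((d-2)\Gamma(d/2))$. So both errors are negligible. With $H$ replaced by $1$, the same substitution gives the exact value
\[
\E\big[|G|^{-2s}\big]\int_0^\infty\lambda^{s-1}e^{-a\lambda^m}\,d\lambda=\frac{2^{-s}\,\Gamma(d/2-s)}{\Gamma(d/2)}\cdot\frac{\Gamma(s/m)\,a^{-s/m}}m .
\]
Put $x=d/2-1$. The product formula for the Gamma function shows that the first factor has modulus
\[
\frac1{2x}\prod_{j\ge0}\Big(1+\frac{\tau^2}{(x+j)^2}\Big)^{-1/2}\ge\frac1d\exp\Big(-\frac{\tau^2}{2(x-1)}\Big)=e^{-o(\tau)}.
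\]
By Stirling's formula and $|a^{-s/m}|=|a|^{-1/m}e^{\theta\tau/m}$, the second factor has modulus $e^{-\omega\tau+o(\tau)}$. Since $V=o(\tau)$, the bound for $\Pi$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:lower}]
Let $a=Ta_0$, where $a_0$ is an eigenvalue of $A$ with $|\arg a_0|=\theta$. By conjugation we may assume that $\arg a=\theta$. Fix $\eta\in(0,1)$ with $\eta\gamma\le\delta$. For small $\eps$ let
\[
\tau=\frac{(1-\eta)|\ln\eps|}\omega,\qquad\text{so that}\qquad e^{-\omega\tau}=\eps^{1-\eta}.
\]
With the choices of Lemma~\ref{lem:test} we have $6\Lambda\eps\le\Pi/2$ and $\rho\le\Lambda\eps$ once $\eps$ is small. Inequality \eqref{eq:avg} then gives
\[
\sqrt{\mathcal N(p,\eps)}\ge\frac{\Pi}{56\,\sigma\Lambda\eps}\ge e^{\pi\tau/2-o(\tau)}\eps^{-\eta}\ge e^{\pi\tau/2}.
\]
Thus $\mathcal N(p,\eps)\ge e^{\pi\tau}=\eps^{-(1-\eta)\gamma}\ge\eps^{-\gamma+\delta}$ in dimension $\lceil\tau^2\rceil$. For small $\eps$ this dimension is at most $|\ln\eps|^3$, and monotonicity in $d$ gives the claim.
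\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\eqref{it:point}]
Choose $a$ as in the previous proof and apply Lemma~\ref{lem:test} with $\tau=\sqrt d$. Inequality \eqref{eq:pt} with $\eps=1$ yields
\[
e^{(\pi/2-\omega)\tau-o(\tau)}\le\Pi/\sigma\le e^{o(\tau)}\big(1+\sqrt{\mathcal N_0(p,1)}\big).
\]
The assumption $\gamma>2$ means that $\omega<\pi/2$, so $\mathcal N_0(p,1)\ge e^{c\sqrt d}$ for every $c<\pi-2\omega$ and all large $d$.
\end{proof}

\subsection{Dispersive and hyperbolic equations}

\begin{proposition}\label{prop:disp}
Let $r\in\N_0$, $m,b>0$, and let $p(\xi)=\exp(-ib|\xi|^{2m})$ or $p(\xi)=\cos(b|\xi|^{2m})$. Then there are $c,C>0$ such that $\mathcal N(p,d^{-C})\ge e^{cd}$ for all sufficiently large $d$.
\end{proposition}

\begin{proof}
Let $G$ be standard normal in $\R^d$ and let $Y=|G|^2/d$. For $y\ge0$ we have
\[
|y^m-1-m(y-1)|\le C_m\big(|y-1|^2+|y-1|^{m+2}\big)
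\]
with a constant depending only on $m$. Also, $\E[|Y-1|^t]=O(d^{-t/2})$ for every fixed $t\ge2$. So there is $c_0>0$, independent of $d$, such that the phase $\phi=c_0d\,(1+m(Y-1))$ satisfies
\begin{equation}\label{eq:phase}
\E\big[|c_0dY^m-\phi|\big]\le\tfrac18 .
\end{equation}
Define $B$ by $bB^{2m}=c_0d$, so that $B\ge1$ for large $d$. Let $\Xi=BG/\sqrt d$, and define $\kappa$ by $\int\psi\,d\kappa=\E[e^{i\phi}\psi(\Xi)]$. Then $b|\Xi|^{2m}=c_0dY^m$ and $|\kappa|(\R^d\setminus\mathcal Q)\le2de^{-d/2}$.

Up to an additive constant, $\phi$ equals $c_0m|G|^2$. Evaluating the Gaussian integral gives
\[
\Big|\int e^{i\xi\cdot y}\,\kappa(d\xi)\Big|=|1-2ic_0m|^{-d/2}\,\Big|\exp\Big(-\frac{B^2|y|^2}{2d(1-2ic_0m)}\Big)\Big|\le(1+4c_0^2m^2)^{-d/4}.
\]
So we may take $\sigma$ exponentially small in $d$.

By \eqref{eq:phase}, the integral $\int p\,d\kappa$ lies within $\frac18$ of $1$ for the first symbol. For the second symbol it lies within $\frac18$ of $\frac12+\frac12\E[e^{2i\phi}]$, and $|\E[e^{2i\phi}]|=(1+16c_0^2m^2)^{-d/4}\to0$. On $\mathcal Q$ the symbol is H\"older continuous with exponent $\min\{1,2m\}$ and with a constant polynomial in $d$. Taking for $n$ a sufficiently large power of $d$ therefore ensures $\Pi\ge\frac14$ for large $d$.

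With these choices $\Lambda$ grows polynomially in $d$, and $\rho\le2$. Choose $C$ such that $6\Lambda d^{-C}\le\frac18$ for large $d$. Then \eqref{eq:avg} gives $\frac18\le12\sigma\sqrt{\mathcal N(p,d^{-C})}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:curse} and Theorem~\ref{thm:limits}\eqref{it:wave}]
If $\theta=\pi/2$, then $A$ has a nonzero purely imaginary eigenvalue. Up to conjugation, the corresponding symbol is the first one in Proposition~\ref{prop:disp}. The symbol of the wave equation is $\cos(T|\xi|)$, which is the second one with $m=\frac12$ and $b=T$.
\end{proof}

\subsection{An anisotropic parabolic equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\eqref{it:aniso}]
The symbol is $p(\xi)=\exp(-T\sum_i\xi_i^4)$. Denote the given large dimension by $d_0$, and put $K=\lceil\ln d_0\rceil$, $d_1=\lfloor d_0/K\rfloor$, and $d=Kd_1\in[d_0/2,d_0]$. By monotonicity it suffices to work in dimension $d$.

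Let $G$ be standard normal in $\R^{d_1}$, let $\iota$ be uniform on $\{0,1\}$, and let $\mathbf e$ be uniform on the $2d_1$ signed coordinate vectors, all independent. Define $\kappa_1$ on $\R^{d_1}$ by
\[
\int\psi\,d\kappa_1=\E\big[(-1)^\iota\,\psi(d^{-1/4}G+\iota\mathbf e)\big],
\]
and let $\kappa=\kappa_1^{\otimes K}$. The Fourier transform of $\kappa_1$ satisfies
\[
0\le\frac12\Big(1-\frac1{d_1}\sum_{i=1}^{d_1}\cos y_i\Big)e^{-|y|^2/(2\sqrt d)}\le\frac{|y|^2}{4d_1}\,e^{-|y|^2/(2\sqrt d)}\le\frac K{\sqrt d}.
\]
Take $B=d$. The mass of $|\kappa|$ outside $\mathcal Q$ is at most $2de^{-(d-1)^2/2}$. So we may take $\sigma=\exp(-(\frac12-o(1))\ln^2d_0)$.

Let $c_0=\E[\exp(-TG_1^4/d)]$ and $c_1=\E[\exp(-T(1+d^{-1/4}G_1)^4)]$. Jensen's inequality gives $e^{-3T/d}\le c_0\le1$, and $c_1\to e^{-T}$ as $d\to\infty$. Since $p$ is a product over the coordinates, for large $d_0$
\[
\int p\,d\kappa=\Big(\tfrac12\,c_0^{d_1-1}(c_0-c_1)\Big)^K\ge e^{-3T}\Big(\frac{1-e^{-T}}4\Big)^K\ge d_0^{-C'},
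\]
where $C'$ depends only on $T$. The Lipschitz constant of $p$ is $O(\sqrt d)$. Taking for $n$ a sufficiently large power of $d_0$ gives $\Pi\ge d_0^{-C'}/2$, while $\Lambda$ grows polynomially in $d_0$ and $\rho\le2$.

Choose $C$ such that $6\Lambda d_0^{-C}\le d_0^{-C'}/4$ for large $d_0$. Then \eqref{eq:avg} yields $d_0^{-C'}/4\le12\sigma\sqrt{\mathcal N(p,d_0^{-C})}$. Hence
\[
\mathcal N(p,d_0^{-C})\ge\exp\big((1-o(1))\ln^2d_0\big)\ge d_0^{(\ln d_0)/2}
\]
for all sufficiently large $d_0$.
\end{proof}

\end{document}
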